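\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Relative equilibria of two arbitrary charges on a sphere\\ in a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the relative equilibria of two charged particles on a sphere in a normal magnetic field of constant strength, for all masses and charges and every attracting or repelling potential. At each separation other than a right angle there are two, three or four of them, and an explicit plane curve decides which. Their spectrum is given by an explicit $2\times2$ matrix. For the cotangent potential we prove that, for every choice of masses, charges and non-zero field, all but finitely many of the linearly stable relative equilibria are Lyapunov stable. Exceptions do occur, even for identical particles.
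\end{abstract}

\tableofcontents

\section{Introduction}

The interaction of two charges in a uniform magnetic field has been studied in the plane and in space \cite{PM1,PM2,ET}. On the sphere with no field, the relative equilibria of two bodies are known for all masses \cite{BGMM,GM}. Balabanova and Montaldi \cite{BM} combined the two settings, by placing the charges on a sphere in a normal field of constant strength $B$.

For general masses and charges, they prove that at least one relative equilibrium exists at each separation $q\neq\pi/2$, and they count those with $q=\pi/2$ \cite[Theorem 4.4]{BM}. Their classification \cite[Theorem 5.1]{BM} and their stability analysis concern the cotangent potential with equal masses and equal or opposite charges. In this paper we carry out both for arbitrary particles.

\subsubsection*{Classification}

We use the velocity components along and across the great circle through the particles as reduced variables. The relative equilibria at a given separation then become the preimages of the pair of gyrofrequencies under a plane map of degree four. The critical values of this map form four explicit arcs, two of which have a cusp. Theorem \ref{thm:count} gives the exact number of relative equilibria at every point of the plane, for any potential with $V'\neq0$. It counts separately the two types found in \cite{BM}: for repelling particles, the axis of rotation passes between the particles in Type II and to one side of them in Type I.

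Theorem \ref{thm:thresholds} describes what happens as $B$ increases, when like charges repel and unlike charges attract. The Type II relative equilibria appear at a single threshold $B_*$, for which we give a formula. There are two of Type I, except possibly on one interval of field strengths below $B_*$, inside which there are four. A single explicit inequality decides whether this interval exists. It never does for equal masses, and it always does for unequal masses when $q$ is close to $\pi/2$.

\subsubsection*{Stability}

Theorem \ref{thm:linear} gives the spectrum of the relative equilibria and identifies those at which the Hessian of the reduced energy is definite, again for any potential. Many linearly stable ones have an indefinite Hessian, and their stability is a question for KAM theory. For $B=0$ this was studied by Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM}, who treat generic acute relative equilibria of the attracting problem, and by Andrade, Vidal and Sierpe \cite{AVS}. For $B\ne0$ and identical particles, it is suggested in \cite[Remark 5.5]{BM} that almost all linearly stable Type I relative equilibria are Lyapunov stable.

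Theorem \ref{thm:KAM} proves a stronger statement. For the cotangent potential and \emph{every} choice of masses, charges and $B\neq0$, linear stability implies Lyapunov stability with only finitely many exceptions. The proof follows the complexified curve of relative equilibria to a singular configuration, where the normal form can be computed by hand. Obtaining finiteness from the ends of a complex curve is an idea familiar from the theory of central configurations \cite{AK}. We do not determine the finite exceptional set.

\subsubsection*{Identical particles}

In Section \ref{sec:identical} we find the stability region of the Type II relative equilibria of identical particles in closed form, and so prove the picture obtained numerically in \cite{BM}. We also show that for every small $B$ there is a relative equilibrium which is linearly stable but Lyapunov unstable. The words ``finitely many exceptions'' therefore cannot be removed.

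\section{The setup}\label{sec:setup}

The particles have masses $\mu_i>0$, charges $e_i\neq0$ and positions $\bq_i$ on the unit sphere, at geodesic distance $q\in(0,\pi)$. They are subject to the Lorentz forces $e_iB\,\dot\bq_i\times\bq_i$ and to a smooth potential $V(q)$. As in \cite{BM}, we assume $V'(q)\neq0$. Throughout, we write
\[
c=\cos q,\quad s=\sin q,\quad M=\mu_1+\mu_2,\quad \beta_i=e_iB,\quad \Omega_i=\frac{e_iB}{\mu_i},\quad k_i=-\frac{V'(q)}{\mu_i s}.
\]
The momentum $\Phi=\sum_i(\mu_i\bq_i\times\dot\bq_i-\beta_i\bq_i)$ is conserved. Relative equilibria are counted as equilibria of the $\mathsf{SO}(3)$-reduced system with labelled particles. Stability always means stability in the reduced space $|\Phi|=\mathrm{const}$.

\subsubsection*{Reduced equations}

Put $\bn=\bq_1\times\bq_2/s$ and $\bt_i=\bn\times\bq_i$, so that $\bq_2=c\bq_1+s\bt_1$ and $\bq_1=c\bq_2-s\bt_2$. Write $\dot\bq_i=v_i\bt_i+w_i\bn$. From $\dot\bn\cdot\bq_i=-w_i$ we find that $Z_i:=\dot\bn\cdot\bt_i$ is given by
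\[
Z_1=\frac{cw_1-w_2}{s},\qquad Z_2=\frac{w_1-cw_2}{s}.
\]
The tangential part of $\ddot\bq_i$ is $(\dot v_i+Z_iw_i)\bt_i+(\dot w_i-Z_iv_i)\bn$, and $\dot\bq_i\times\bq_i=w_i\bt_i-v_i\bn$. Newton's equations thus reduce to
\begin{equation}\label{eq:reduced}
\left\{\begin{aligned}
\dot v_1&=(\Omega_1-Z_1)w_1+V'/\mu_1, &\qquad \dot w_1&=-(\Omega_1-Z_1)v_1,\\
\dot v_2&=(\Omega_2-Z_2)w_2-V'/\mu_2, & \dot w_2&=-(\Omega_2-Z_2)v_2,\\
\dot q&=v_2-v_1.
\end{aligned}\right.
\end{equation}

\subsubsection*{Canonical coordinates}

Let $p_i=\mu_iv_i$, and let $\Phi_1,\Phi_2,\Phi_3$ be the components of $\Phi$ in the frame $(\bn,\bt_1,-\bq_1)$. In these variables the reduced Poisson brackets of \cite[Section 4]{BM} are $\{q,p_2\}=1$ and $\{\Phi_1,\Phi_2\}=-\Phi_3$ with its cyclic permutations, the others being zero. So the reduced space $|\Phi|=j>0$ is the product of $T^*(0,\pi)$ and a sphere.

We have $\Phi_1=p_1+p_2=:m$. Where $m^2\ne j^2$, define angles $\theta_i$ by
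\[
\Phi=m\bn+\ell\,(\cos\theta_i\,\bq_i-\sin\theta_i\,\bt_i),\qquad \ell=\sqrt{j^2-m^2},\qquad \theta_2-\theta_1=q.
\]
Then $\{\theta_1,m\}=1$. Since $m\,d\theta_1+p_2\,dq=p_1\,d\theta_1+p_2\,d\theta_2$, the coordinates $(\theta_i,p_i)$ are canonical. Taking scalar products of $\Phi$ with the $\bq_i$ gives
\begin{equation}\label{eq:w}
-\mu_1sw_1=\ell\cos\theta_2+\beta_1c+\beta_2,\qquad \mu_2sw_2=\ell\cos\theta_1+\beta_1+\beta_2c .
\end{equation}
With these expressions for the $w_i$, the Hamiltonian is
\begin{equation}\label{eq:H}
\cH=\frac{p_1^2}{2\mu_1}+\frac{p_2^2}{2\mu_2}+W(\theta_1,\theta_2,\ell),\qquad W=\tfrac12(\mu_1w_1^2+\mu_2w_2^2)+V(q).
\end{equation}
We also use the canonical pairs $(\theta,m)$ and $(q,p)$, where
\begin{equation}\label{eq:cm}
\alpha_i=\mu_i/M,\qquad \theta=\alpha_1\theta_1+\alpha_2\theta_2,\qquad p=\alpha_1p_2-\alpha_2p_1 .
\end{equation}
In these, $\sum p_i^2/\mu_i=m^2/M+p^2/\mu$, with $\mu=\mu_1\mu_2/M$.

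\subsubsection*{Attracting potentials}

Replacing $\bq_2$, $e_2$, $V(q)$ by $-\bq_2$, $-e_2$, $V(\pi-q)$ gives an equivalent system \cite{GM,BM}. In \eqref{eq:H} the equivalence is the canonical map
\begin{equation}\label{eq:antipodal}
(\theta_1,\theta_2,p_1,p_2)\longmapsto(-\theta_1,\pi-\theta_2,-p_1,-p_2).
\end{equation}
It exchanges attraction with repulsion, and it preserves the form $V=e_1e_2\cot q$ of the cotangent potential. Except in the appendix, we therefore assume without loss of generality that $V'<0$, that is, $k_1,k_2>0$.

\section{Classification of relative equilibria}

At an equilibrium of \eqref{eq:reduced} we have $\Omega_i\neq Z_i$, because $V'\ne0$. Hence $v_1=v_2=0$. Put $w_1=sy$ and $w_2=-sx$. The motion is then the rotation with angular velocity $\bom=-(x\bq_1+y\bq_2)$, and the remaining equations are
\begin{equation}\label{eq:RE}
F(x,y):=\Bigl(x+cy+\frac{k_1}{y},\ \ y+cx+\frac{k_2}{x}\Bigr)=(\Omega_1,\Omega_2)=:\Omega .
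\end{equation}
A solution is of \emph{Type I} if $xy<0$ and of \emph{Type II} if $xy>0$. Thus Type II means that the axis meets the shorter arc joining the particles, in agreement with \cite{BM}.

\begin{rmk}\label{rmk:right}
For $q=\pi/2$ and $B\neq0$, the equations are $\Omega_1y=P+k_1$ and $\Omega_2x=P+k_2$, where $P=xy$. The solutions correspond to the roots of $(P+k_1)(P+k_2)=\Omega_1\Omega_2P$. There are two of Type I if $\Omega_1\Omega_2<(\sqrt{k_1}-\sqrt{k_2})^2$ and two of Type II if $\Omega_1\Omega_2>(\sqrt{k_1}+\sqrt{k_2})^2$. There is one in each case of equality, and none in between. This is the count in \cite[Theorem 4.4]{BM}. In the rest of this section $c\neq0$.
\end{rmk}

\subsection{The bifurcation set}

Substituting $y=\Omega_2-cx-k_2/x$ in the first equation and multiplying by $x^2y$ gives
\begin{equation}\label{eq:quartic}
(\Omega_2x-cx^2-k_2)\bigl(s^2x^2+(c\Omega_2-\Omega_1)x-ck_2\bigr)+k_1x^2=0.
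\end{equation}
At a root of this quartic $x$ and $y$ are non-zero, so its roots correspond bijectively to the solutions of \eqref{eq:RE}. The product of the roots is $-k_2^2/s^2<0$. Hence there is a positive root of odd multiplicity and a negative root of odd multiplicity. In particular there is at most one multiple root, and it is real, of multiplicity two or three. When $\Omega$ is bounded, $x$ stays away from $0$ and $\infty$, and by symmetry so does $y$. So $F$ is proper on each open quadrant.

For $\Omega=0$, the quartic is a quadratic in $x^2$ with roots of opposite signs. There are then exactly two real solutions $\pm(x,y)$, both simple. They have $xy<0$, as one sees by adding the two equations. As $\Omega$ varies, real solutions cannot change quadrant, and non-real ones come in conjugate pairs. Therefore, for every $\Omega$:
\begin{itemize}
\item[($*$)] counted with multiplicity, each quadrant with $xy<0$ contains an odd number of solutions, and each quadrant with $xy>0$ contains an even number.
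\end{itemize}

The Jacobian of $F$ is
\[
\det dF=1-(k_2/x^2-c)(k_1/y^2-c).
\]
At a critical point, $k_2/x^2=c+\lambda$ and $k_1/y^2=c+1/\lambda$ for some $\lambda$. A negative $\lambda$ would satisfy both $|\lambda|<1$ and $1/|\lambda|<1$. So $\lambda$ ranges over
\[
\Lambda=(0,\infty)\ \text{ if } c>0,\qquad \Lambda=(|c|,1/|c|)\ \text{ if } c<0.
\]
The critical set consists of one properly embedded arc in each quadrant. The two with $x>0$ are
\begin{equation}\label{eq:crit}
x=\sqrt{\frac{k_2}{\lambda+c}},\qquad y=\pm\sqrt{\frac{k_1\lambda}{1+c\lambda}} .
\end{equation}
In terms of the functions
\begin{equation}\label{eq:h}
h_\pm(\lambda)=2\sqrt{k_2(\lambda+c)}\pm2\sqrt{k_1\lambda(1+c\lambda)},
\end{equation}
their images under $F$ are the curves
\begin{equation}\label{eq:Gamma}
\Gamma_\pm(\lambda)=\bigl(x+(\lambda^{-1}+2c)y,\ y+(\lambda+2c)x\bigr)=\bigl(h_\pm',\ h_\pm-\lambda h_\pm'\bigr).
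\end{equation}
The other two arcs are mapped to $-\Gamma_\pm$. We have $\Gamma_\pm'=h_\pm''\cdot(1,-\lambda)$, where
\[
h_\pm''=-\tfrac12\Bigl(\sqrt{k_2}\,(\lambda+c)^{-3/2}\pm\sqrt{k_1}\,(\lambda+c\lambda^2)^{-3/2}\Bigr).
\]
Thus $h_+''<0$. Put $r=(\mu_1/\mu_2)^{1/3}=(k_2/k_1)^{1/3}$. Then $h_-''$ has the sign of $\lambda+c-r\lambda(1+c\lambda)$. This is the sign of $c$ at the left end of $\Lambda$ and of $-c$ at the right end. So $h_-''$ has the sign of $c(\lambda_0-\lambda)$, where $\lambda_0\in\Lambda$ is the unique positive root of
\begin{equation}\label{eq:cusp}
rc\,\lambda_0^2+(r-1)\lambda_0-c=0.
\end{equation}
We call the points $\pm\Gamma_-(\lambda_0)$ the \emph{cusps}.

Along the curve $y=\Omega_2-cx-k_2/x$, the derivative of the first component of $F$ with respect to $x$ is $\det dF$. Hence multiple roots of \eqref{eq:quartic} correspond to critical points of $F$. The differential of $\det dF$ does not vanish at a critical point. So the root is triple exactly when $\ker dF$ is tangent to the critical arc, that is, at the cusps. All other critical points are folds in the sense of Whitney \cite{Wh}. When $\Omega$ crosses the image of a fold, two real solutions are created or destroyed in the corresponding quadrant.

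Since there is at most one multiple root, $F$ is injective on its critical set. The curves $\pm\Gamma_+,\pm\Gamma_-$ are therefore four disjoint properly embedded arcs, and they divide the plane into five regions. On each region the number of solutions in each quadrant is constant, and the total is two or four.

Each arc borders a region with four solutions. By ($*$), these are one solution in each quadrant with $xy<0$, and two more in the quadrant belonging to the arc. No other arc can border that region, because no other quadrant has two solutions to lose. This accounts for four regions, and the fifth contains the origin. On the arcs themselves, the types of the solutions follow from ($*$) and the position of the multiple root. This proves the following classification.

\begin{theorem}\label{thm:count}
Let the masses, charges and field be arbitrary, and let $q\neq\pi/2$ and $V'(q)<0$. The four arcs $\pm\Gamma_+,\pm\Gamma_-$ given by \eqref{eq:h} and \eqref{eq:Gamma} cut off from the plane four open regions $\pm\cR_+,\pm\cR_-$, whose closures are disjoint and do not contain the origin. The number of relative equilibria with separation $q$ is as follows.
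\begin{center}
\begin{tabular}{l|cc}
Position of $\Omega=(e_1B/\mu_1,\,e_2B/\mu_2)$ & Type I & Type II\\ \hline
in $\pm\cR_+$ & 2 & 2\\
on $\pm\Gamma_+$ & 2 & 1\\
in $\pm\cR_-$ & 4 & 0\\
on $\pm\Gamma_-$, but not at a cusp & 3 & 0\\
anywhere else & 2 & 0
\end{tabular}
\end{center}
\end{theorem}

\subsection{Variation with the strength of the field}

Suppose now that $e_1,e_2>0$ and $B>0$. By \eqref{eq:antipodal} and the oddness of $F$, this covers every case with $e_1e_2V'<0$ and $B\ne0$. In particular it covers the cotangent potential with charges of any signs.

Put $\eta_i=e_i/\mu_i$, so that $\Omega=B\eta$ moves along a ray. The line $\mathbb R\eta$ meets $\Gamma_\pm$ at the zeros of $g_\pm(\lambda)=\det(\eta,\Gamma_\pm(\lambda))$. With $x,y$ as in \eqref{eq:crit},
\begin{equation}\label{eq:g}
g_\pm=x\bigl(\eta_1(\lambda+2c)-\eta_2\bigr)+y\bigl(\eta_1-\eta_2(\lambda^{-1}+2c)\bigr),\qquad
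g_\pm'=-(\eta_1\lambda+\eta_2)h_\pm''.
\end{equation}
The limits at the ends of $\Lambda$ can be read from the first formula. For $c>0$ the dominant terms at the left and right ends are $-\eta_2y/\lambda$ and $\eta_1\lambda x$. For $c<0$ they are $(c\eta_1-\eta_2)x$ and $(\eta_1-c\eta_2)y$.

It follows that $g_+$ increases from $-\infty$ to $+\infty$, with a single simple zero $\lambda_*$. Write $\Gamma_+(\lambda_*)=B_*\eta$. By \eqref{eq:Gamma}, the line $\lambda\mapsto B_*(\eta_1\lambda+\eta_2)$ is tangent at $\lambda_*$ to the graph of the positive concave function $h_+$. So $B_*$ is the maximum of $h_+/(\eta_1\lambda+\eta_2)$. The ray lies in $\cR_+$ exactly for $B>B_*$, and it misses the closure of $-\cR_+$.

The function $cg_-$ tends to $+\infty$ at both ends, and its only critical point is $\lambda_0$. There $x=r|y|/\lambda_0$, and \eqref{eq:cusp} turns \eqref{eq:Gamma} into
\[
\Gamma_-(\lambda_0)=\frac{c|y|}{\lambda_0^2}\Bigl(1-(r+2)\lambda_0^2,\ \ \lambda_0(1+2r-r\lambda_0^2)\Bigr).
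\]
Therefore $cg_-(\lambda_0)<0$ if and only if
\begin{equation}\label{eq:window}
\frac{e_2}{\mu_2}\bigl(1-(r+2)\lambda_0^2\bigr)>\frac{e_1}{\mu_1}\,\lambda_0\bigl(1+2r-r\lambda_0^2\bigr).
\end{equation}
In that case $g_-$ has two simple zeros, and the ray crosses $\Gamma_-\cup(-\Gamma_-)$ transversally at exactly two points. Otherwise it meets this set at most once, at a cusp. It then never enters $\pm\cR_-$, since it starts at the origin and ends in $\cR_+$. Theorem \ref{thm:count} now gives the following.

\begin{theorem}\label{thm:thresholds}
Let $e_1,e_2,B>0$, $V'(q)<0$ and $q\neq\pi/2$, and put
\[
B_*=2\max_{\lambda\in\Lambda}\frac{\sqrt{k_2(\lambda+c)}+\sqrt{k_1\lambda(1+c\lambda)}}{\lambda e_1/\mu_1+e_2/\mu_2}.
\]
\begin{enumerate}
\item The number of Type II relative equilibria with separation $q$ is $0$ for $B<B_*$, $1$ for $B=B_*$ and $2$ for $B>B_*$.
\item If \eqref{eq:window} fails, there are exactly two of Type I for every $B$.
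\item If \eqref{eq:window} holds, there are values $0<B_1<B_2<B_*$ such that the number of Type I is $4$ for $B_1<B<B_2$, $3$ for $B\in\{B_1,B_2\}$, and $2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{rmk}
For equal masses $r=\lambda_0=1$, and \eqref{eq:window} fails whatever the charges. For unequal masses, $\lambda_0$ tends to $0$ or $\infty$ as $q$ approaches $\pi/2$ from either side, so \eqref{eq:window} holds for all $q$ close to $\pi/2$. For identical particles with $e_i=\mu_i=1$, the maximum is attained at $\lambda=1$, and $B_*=2\sqrt{k_1(1+c)}$ is the threshold curve of \cite{BM}.
\end{rmk}

\section{Linear stability and the energy}

\subsection{Arbitrary potentials}

At a relative equilibrium put $\gamma_i=\Omega_i-Z_i$, so that $\gamma_1=k_1/y$ and $\gamma_2=k_2/x$. To first order, $\dot w_i=-\gamma_iv_i$, and therefore
\[
w_1\dot Z_1=-ck_1v_1+y\gamma_2v_2-y(y+cx)\dot q,\qquad
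w_2\dot Z_2=x\gamma_1v_1-ck_2v_2+x(x+cy)\dot q.
\]
Differentiating the equations for $v=(v_1,v_2)$ in \eqref{eq:reduced} gives $\ddot v=-Lv$ in the linear approximation, where
\begin{equation}\label{eq:L}
L=\begin{pmatrix}\gamma_1^2-ck_1+G_1& y\gamma_2-G_1\\ x\gamma_1-G_2&\gamma_2^2-ck_2+G_2\end{pmatrix},
\qquad
\begin{aligned}G_1&=y(y+cx)+V''/\mu_1,\\ G_2&=x(x+cy)+V''/\mu_2.\end{aligned}
\end{equation}
The linearization of \eqref{eq:reduced} is block off-diagonal with respect to $v$ and $(w_1,w_2,q)$. So its characteristic polynomial is $\sigma\det(\sigma^2+L)$. For $\Phi\neq0$, removing the factor $\sigma$ gives the characteristic polynomial on the reduced space.

The momentum of the relative equilibrium is
\begin{equation}\label{eq:N}
\Phi=M\bom-\mu_1\gamma_1\bq_1-\mu_2\gamma_2\bq_2=N\bom,\qquad N=M+\frac{\mu_1k_1}{xy}.
\end{equation}
Put $\delta=k_1k_2+(k_1+k_2)xy$. Then $\Phi\ne0$ if and only if $\delta\neq0$, and in that case $1-M/N=k_1k_2/\delta$.

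Assume $\delta\neq0$. The Hamiltonian \eqref{eq:H} is even in $(p_1,p_2)$, so its Hessian consists of a block $K$ in the momenta and a block $U$ in the angles. Comparing characteristic polynomials, $UK$ has the same trace and determinant as $L$. By \eqref{eq:w}, at the equilibrium $\ell\,\partial_\ell W=\bom\cdot\Phi=j^2/N$. Since $\ell=j-m^2/2j+O(m^4)$, the quadratic form of $K$ is
\[
\frac{p^2}{\mu}+\Bigl(\frac1M-\frac1N\Bigr)m^2 .
\]
It is positive definite for $\delta>0$ and indefinite for $\delta<0$. The value of the form $U$ on the vector $(1,1)$ is
\[
\frac{j^2}{s^2}\Bigl(\frac{\sin^2\theta_2}{\mu_1}+\frac{\sin^2\theta_1}{\mu_2}\Bigr)-\frac{j^2}{N}\ \ge\ j^2\Bigl(\frac1M-\frac1N\Bigr),
\]
by $s\le|\sin\theta_1|+|\sin\theta_2|$ and the Cauchy--Schwarz inequality. So for $\delta>0$ the form $U$ has a positive direction, and it is positive definite exactly when $\det L>0$. We have proved the following.

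\begin{theorem}\label{thm:linear}
For any masses, charges, field and potential, consider a relative equilibrium with non-zero momentum. Let $a=\operatorname{tr}L$ and $b=\det L$, with $L$ as in \eqref{eq:L}.
\begin{enumerate}
\item The eigenvalues in the reduced space are the roots of $\sigma^4+a\sigma^2+b$. The relative equilibrium is linearly stable if $a>0$ and $0<4b<a^2$. It is unstable if $a<0$, $b<0$ or $a^2<4b$.
\item The Hessian of the reduced energy is definite if and only if $\delta>0$ and $b>0$. It is then positive definite, and the relative equilibrium is Lyapunov stable.
\item In particular, a Type II relative equilibrium is Lyapunov stable if $b>0$ and unstable if $b<0$.
\end{enumerate}
\end{theorem}

\subsection{The cotangent potential}

From now on $V=e_1e_2\cot q$, with $e_1e_2>0$ by our normalization. Then $k_i=\kappa_i/s^3$ with $\kappa_i=e_1e_2/\mu_i$, and $V''/\mu_i=2ck_i$. Writing $|\bom|^2=x^2+2cxy+y^2$ and $T_i=\gamma_i^2+ck_i$, we obtain
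\begin{equation}\label{eq:ab}
\begin{aligned}
a&=|\bom|^2+T_1+T_2,\\
b&=T_1T_2+\gamma_1^2(x^2+3cxy)+\gamma_2^2(y^2+3cxy)+s^2(k_1+k_2)xy-(1+4c^2)k_1k_2 .
\end{aligned}
\end{equation}

Consider Type II first. If $b>0$ then $a>0$, because $U$ and $K$ are positive definite. If $c\geq0$, then the identity $\gamma_1\gamma_2xy=k_1k_2$ and the inequality of the means give
\[
b>(c^2+2+6c-1-4c^2)k_1k_2>0.
\]

For Type I we always have $a>0$. This is clear if $c\ge0$. If $c<0$, it follows from $cxy>0$, $y^2+\gamma_1^2\ge2k_1$ and $x^2+\gamma_2^2\ge2k_2$.

For Type I with $c\ge0$ we also have $a^2>4b$. This is immediate if both off-diagonal entries of $L$ are negative. Otherwise, say $L_{12}=y\gamma_2-y^2-cxy-2ck_1\ge0$. Since $y\gamma_2<0$, we get $y^2+3cxy\le y^2+cxy<0$. Moreover $x^2+3cxy\le|\bom|^2$ and $\gamma_1^2\le T_1$. Hence $b<T_1(T_2+|\bom|^2)\le a^2/4$. We collect these facts.

\begin{proposition}\label{prop:cot}
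For the repelling cotangent potential, $b>0$ implies $a>0$. If $q\le\pi/2$, then for all masses, charges and fields every Type II relative equilibrium is Lyapunov stable, and every Type I relative equilibrium has $a^2>4b$.
\end{proposition}

\begin{rmk}
At obtuse separations a complex quadruplet of eigenvalues can occur. For $q=2\pi/3$, $(k_1,k_2)=(4,\frac32)$ and $(x,y)=(-3,1)$, one finds $\Omega=(\frac12,2)$, $a=\frac{53}2$ and $b=186>a^2/4$. These data are realized by $B=1$, $e_1=s^3k_2/\Omega_2$, $e_2=s^3k_1/\Omega_1$ and $\mu_i=e_i/\Omega_i$.
\end{rmk}

\section{Nonlinear stability}\label{sec:KAM}

In this section the masses, the charges and the field are fixed. We assume that $B\neq0$ or $\mu_1\neq\mu_2$, and we put $\kappa=\kappa_1+\kappa_2$.

\subsection{The Arnold determinant}

Consider an equilibrium of a real or complex analytic Hamiltonian with two degrees of freedom, with eigenvalues $\pm i\nu_1,\pm i\nu_2$. Suppose that it has no resonance of order at most four. In terms of the characteristic polynomial this means
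\begin{equation}\label{eq:nonres}
b\,(a^2-4b)(4a^2-25b)(9a^2-100b)\neq0.
\end{equation}
There are then canonical coordinates, complex in general, in which the Hamiltonian has the Birkhoff normal form
\[
\mathrm{const}+\nu_1I_1+\nu_2I_2+\chi(I_1,I_2)+(\text{terms of degree}\ge5).
\]
Here $I_i$ is half the sum of the squares of the $i$th canonical pair, and $\chi$ is a quadratic form. The normal form is unique up to exchanging the indices and the sign changes $(\nu_i,I_i)\mapsto(-\nu_i,-I_i)$. None of these alters
\[
D=\chi(\nu_2,-\nu_1).
\]
Thus $D$ is a single-valued algebraic function of the Taylor coefficients of degrees two to four. It is therefore a rational function of them, with no pole where \eqref{eq:nonres} holds. Rescaling the Hamiltonian or the symplectic form multiplies $D$ by a non-zero constant.

\paragraph{Arnold's stability theorem \cite{Ar,MS}:}{\it
An equilibrium of a real analytic Hamiltonian with two degrees of freedom is Lyapunov stable if its eigenvalues are purely imaginary, \eqref{eq:nonres} holds and $D\neq0$.}

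\subsection{The complex curve of relative equilibria}

Put $\zeta=e^{iq}$, so that $c$, $s$ and the $k_i$ are rational in $\zeta$. Let $\cE$ be the set of complex solutions $(x,y,\zeta)$ of \eqref{eq:RE} with $xy\ne0$ and $\zeta\neq0,\pm1$. It has at most four points over each $\zeta$. For $c\neq0$ this follows from \eqref{eq:quartic}, and for $c=0$, $B\ne0$ from Remark \ref{rmk:right}. For $c=B=0$ there are no points, as $k_1\neq k_2$. Since $\cE$ is defined by two equations in three variables, each irreducible component is a curve, and it lies over all but finitely many $\zeta$.

The points of $\cE$ are the equilibria of the complexified system. On $\cE$ the quantities $a$, $b$, $j^2=N^2(x^2+2cxy+y^2)$, $j\cos\theta_i$ and $j\sin\theta_i$ are rational functions. Where $j^2\neq0$, so are the Taylor coefficients of \eqref{eq:H}. Call a point of $\cE$ \emph{good} if $j^2\neq0$, \eqref{eq:nonres} holds and $D\neq0$. A non-zero rational function on an irreducible curve has finitely many zeros. So if a component has one good point, then all but finitely many of its points are good.

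In the appendix (Lemma \ref{lem:ends}) we show that, over small $q\ne0$, the curve $\cE$ consists of two branches. Each lies in a single component and covers the punctured $q$-disc twice. We call them the \emph{Kepler branch} and the \emph{Hill branch}. On the Hill branch all points are good, and
\begin{equation}\label{eq:Hill}
P:=xy\sim-\kappa q^{-5}.
\end{equation}
The lemma holds for either sign of $e_1e_2$. By \eqref{eq:antipodal}, which reverses the signs of both $P$ and $\kappa$, the same description is therefore valid near $q=\pi$, with $\pi-q$ in place of $q$.

\begin{lemma}\label{lem:component}
Every irreducible component of $\cE$ contains the Hill branch at $q=0$ or the Hill branch at $q=\pi$.
\end{lemma}

\begin{proof}
We first find an equation for $P$. Put
\[
S=s^2P^2+(k_1+k_2)P+k_1k_2,\quad
l_1=(\Omega_1-c\Omega_2)P+\Omega_1k_2,\quad
l_2=(\Omega_2-c\Omega_1)P+\Omega_2k_1 .
\]
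Substitution from \eqref{eq:RE} gives $l_1=S/y$ and $l_2=S/x$. Hence
\begin{equation}\label{eq:P}
S^2-P\,l_1l_2=0.
\end{equation}
This is a quartic in $P$, with leading coefficient $s^4$ and constant term $k_1^2k_2^2$. If two distinct points over the same $\zeta$ have the same $P$, then $S=l_1=l_2=0$, so that $P$ is a multiple root.

Suppose that some component contains neither Hill branch. It then contains both Kepler branches. So there is exactly one other component $\cE'$, which has degree two over the $\zeta$-line and contains both Hill branches. Let $\Pi(\zeta)$ be the product of the two values of $P$ on $\cE'$. It is a rational function of $\zeta$. By continuity, for every $\zeta\neq0,\pm1$ it is the product of two of the four roots of \eqref{eq:P}, counted with multiplicity. It therefore has no zero or pole at such $\zeta$.

By \eqref{eq:Hill}, $s^{10}\Pi\to\kappa^2$ as $\zeta\to\pm1$. Hence $s^{10}\Pi=\kappa^2\zeta^n$ for some integer $n$. As $\kappa>0$, the Hill branch is real over small $q>0$ by Lemma \ref{lem:ends}, and this forces $n=0$. Thus $\Pi=\kappa^2$ at $q=\pi/2$.

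At $q=\pi/2$, however, \eqref{eq:P} reads
\[
(P+\kappa_1)(P+\kappa_2)\bigl[(P+\kappa_1)(P+\kappa_2)-\Omega_1\Omega_2P\bigr]=0 .
\]
The roots $-\kappa_1,-\kappa_2$ have product $\kappa_1\kappa_2\neq\kappa^2$, and so do the two roots of the bracket. So the bracket must vanish at $P=-\kappa^2/\kappa_i<-\kappa$ for some $i$. But it is positive there, because $\Omega_1\Omega_2\geq0$. This is a contradiction.
\end{proof}

It follows that all but finitely many points of $\cE$ are good. Consider a real relative equilibrium which is good. If $0<4b<a^2$, then $a>0$ by Proposition \ref{prop:cot}. The eigenvalues are then purely imaginary, and Arnold's theorem applies. Otherwise $b<0$ or $a^2<4b$, and there is an eigenvalue with positive real part. Since $a$ and $b$ are unchanged by \eqref{eq:antipodal}, we obtain the following for charges of any signs.

\begin{theorem}\label{thm:KAM}
Let $V=e_1e_2\cot q$. Fix any masses, any non-zero charges and any $B\neq0$; if the masses are unequal, $B=0$ is also allowed. Then, with at most finitely many exceptions among the relative equilibria of all separations $q\in(0,\pi)$, the following are equivalent:
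\begin{enumerate}
\item the relative equilibrium is Lyapunov stable;
\item it is linearly stable;
\item $0<4b<a^2$, with $a$ and $b$ given by \eqref{eq:ab}.
\end{enumerate}
\end{theorem}

\section{Identical particles}\label{sec:identical}

Let $\mu_i=e_i=1$, so that $k_1=k_2=k=s^{-3}$. The difference of the two equations \eqref{eq:RE} factors, and one recovers the families of \cite{BM} in the form
\begin{equation}\label{eq:ident}
\text{Type I: }\ xy=-\frac{k}{1-c},\quad B=c(x+y);\qquad\quad
\text{Type II: }\ x=y,\quad B=(1+c)x+\frac kx .
\end{equation}

\subsection{Stability of the Type II family}

Put $\xi=x^2/k$. For $x=y$, the eigenvalues of $L$ are
\[
L_{11}+L_{12}=k(\xi^{-1}+1-c)>0,\qquad L_{11}-L_{12}=k\Psi/\xi,
\]
where $\Psi=2(1+c)\xi^2+(3c-1)\xi+1$. So $b$ has the sign of $\Psi$. The curve $\Psi=0$ is parametrized by $\xi>1/4$, with
\begin{equation}\label{eq:fold}
c=-\frac{2\xi^2-\xi+1}{\xi(2\xi+3)},\qquad
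B^2=\frac{4\xi^2(3\xi+1)^2(2\xi+3)}{\bigl((4\xi-1)(4\xi^2+2\xi+1)\bigr)^{3/2}} .
\end{equation}
Along it $B^2\to\infty$ at both ends, and
\[
\frac{d\log B^2}{d\xi}=\frac{3(\xi-2)(16\xi^4+8\xi^3+2\xi^2+7\xi+1)}{\xi(3\xi+1)(2\xi+3)(4\xi-1)(4\xi^2+2\xi+1)} .
\]
The only critical point is $\xi=2$, where $q=2\pi/3$ and $B=B_0:=\frac43\,3^{1/4}$. Each value $B>B_0$ is therefore taken exactly twice.

By \cite[Theorem 5.1]{BM}, for $B>B_0$ the Type II relative equilibria form a closed curve over an interval $[q_0,q_1]$ with $q_0<2\pi/3<q_1$. At the two ends $\xi=1/(1+c)$, so $\Psi=2(1+2c)/(1+c)$. This is positive at $q_0$ and negative at $q_1$. Theorem \ref{thm:linear} now gives the following.

\begin{proposition}
For identical particles and every $B>\frac43\,3^{1/4}$, the closed curve of Type II relative equilibria has exactly two degenerate points, given by \eqref{eq:fold}. They divide it into a Lyapunov stable arc, on which $\Psi>0$, and an unstable arc, on which $\Psi<0$.
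\end{proposition}

\subsection{A resonant relative equilibrium of Type I}

To see that exceptions occur in Theorem \ref{thm:KAM}, we use a second classical result.

\paragraph{Markeev's instability theorem \cite{Ma}:}{\it
Let an elliptic equilibrium of an analytic Hamiltonian $\cH_2+\cH_3+\cdots$ with two degrees of freedom have frequencies in the ratio $2:1$, with $\cH_2$ indefinite. If the average of $\cH_3$ along the flow of $\cH_2$ is not identically zero, then the equilibrium is unstable.}

\bigskip

By \eqref{eq:ident}, the Type I relative equilibria for varying $B$ are parametrized by $(x,c)$. On the line $c=0$ we have $B=0$ and $y=-1/x$, and the eigenvalues of $L$ are $(x\pm1/x)^2$. The ratio of the frequencies passes through $2$ at $x=\sqrt3$, with non-zero derivative in $x$. At that point $\partial B/\partial x=0$ and $\partial B/\partial c\neq0$. By the implicit function theorem, for every small $B$ there is a nearby relative equilibrium in $2:1$ resonance. It has $\delta$ close to $-1$, so $\cH_2$ is indefinite. By continuity, it is enough to check the condition on $\cH_3$ at $B=0$.

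There $j^2=10/3$ by \eqref{eq:N}. In the coordinates \eqref{eq:cm}, with $u=\pi/2-q$,
\[
\cH=p^2+\frac{m^2}4+\frac{j^2-m^2}{2}\cdot\frac{1+\sin u\cos2\theta}{\cos^2u}+\tan u .
\]
The equilibrium has $u=0$ and $\cos2\theta_0=-3/5$. By the symmetry $(\theta,m)\mapsto(-\theta,-m)$ we may take $\sin2\theta_0=4/5$. With $\vartheta=\theta-\theta_0$,
\[
\cH_2=p^2-\tfrac14m^2+\tfrac53u^2-\tfrac83u\vartheta,\qquad
\cH_3=-\tfrac12u^3+2u\vartheta^2+\tfrac3{10}um^2 .
\]
Put $\nu=2/\sqrt3$. One solution of the linear system is
\[
u=\cos2\nu t+\cos\nu t,\qquad \vartheta=\tfrac14\cos2\nu t+\cos\nu t,\qquad m=\nu(\sin2\nu t+2\sin\nu t).
\]
Along it the averages of $u^3$, $u\vartheta^2$ and $um^2$ are $\frac34$, $\frac38$ and $0$. The average of $\cH_3$ is thus $\frac38\ne0$, which proves the following.

\begin{proposition}
For identical particles and every sufficiently small $B$, there is a Type I relative equilibrium which is linearly stable and Lyapunov unstable.
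\end{proposition}

\appendix

\section{The limit of small separation}

We keep the notation of Section \ref{sec:KAM}, but now allow $e_1e_2$ to have either sign.

\begin{lemma}\label{lem:ends}
Over a small punctured disc about $q=0$, the curve $\cE$ is the union of two branches. Each is a holomorphic image of a punctured disc and has two points over each $q$. On the first (the Kepler branch), $x$ and $y$ are of order $q^{-3/2}$. On the second (the Hill branch), $xy\sim-\kappa q^{-5}$ and every point is good. If $\kappa>0$, the points of the Hill branch over real $q>0$ are real.
\end{lemma}

\begin{proof}
There are at most four points over each $q$, so it suffices to construct the two branches.

\emph{The Kepler branch.} Put $q=\varepsilon^2$ and $(x,y)=\varepsilon^{-3}(\hat x,\hat y)$, and multiply \eqref{eq:RE} by $\varepsilon^3$. The resulting equations are holomorphic in $\varepsilon$. At $\varepsilon=0$ they read
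\[
\hat x+\hat y+\kappa_1/\hat y=0,\qquad \hat x+\hat y+\kappa_2/\hat x=0 .
\]
They have the solution $(\hat x,\hat y)=(\kappa_2,\kappa_1)/\sqrt{-\kappa}$, with Jacobian $1-(1+\kappa/\kappa_1)(1+\kappa/\kappa_2)\neq0$. This solution continues to small $\varepsilon$, and the values $\pm\varepsilon$ give distinct points over the same $q$.

\emph{The Hill branch.} Start from the coordinates \eqref{eq:cm}. On the sphere of radius $j$, replace the cylindrical coordinates $(\theta,m)$ by cylindrical coordinates $(\phi,z)$ about another axis:
\[
(\ell\cos\theta,\ \ell\sin\theta,\ m)=(z,\ R\cos\phi,\ R\sin\phi),\qquad R=\sqrt{j^2-z^2}.
\]
This change preserves area, so it is canonical. We have
\[
\ell\cos\theta_1=z\cos\alpha_2q+R\cos\phi\,\sin\alpha_2q,\qquad
\ell\cos\theta_2=z\cos\alpha_1q-R\cos\phi\,\sin\alpha_1q .
\]
For bounded $z$ and $\phi$, the equations \eqref{eq:w} give
\begin{align*}
\mu_1w_1+\mu_2w_2&=R\cos\phi\,\bigl(1+\tfrac12\alpha_1\alpha_2q^2+O(q^4)\bigr)+O(q),\\
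\mu s\,(w_2-w_1)&=z+\beta_1+\beta_2+O(q^2)+O(Rq^3).
\end{align*}
We substitute these in
\[
\cH=\frac{m^2+(\mu_1w_1+\mu_2w_2)^2}{2M}+\frac{p^2}{2\mu}+\frac\mu2(w_2-w_1)^2+e_1e_2\cot q .
\]
Choose $J$ with $J^2=M^2\kappa=M^2e_1e_2/\mu$, and set
\[
j=\varepsilon^{-3}J,\qquad q=\varepsilon^2\rho,\qquad p=\varepsilon^{-1}p_\rho,\qquad z=-\beta_1-\beta_2+\varepsilon p_\phi .
\]
The symplectic form is $\varepsilon$ times the standard form in $(\rho,p_\rho,\phi,p_\phi)$. The function $\varepsilon^2(\cH-j^2/2M)$ is holomorphic at $\varepsilon=0$, where it equals
\[
\frac1{2\mu}\Bigl(p_\rho^2+\frac{p_\phi^2}{\rho^2}\Bigr)+e_1e_2\Bigl(\frac12\rho^2\cos^2\phi+\frac1\rho\Bigr).
\]
Rescale the momenta and the energy, and use Cartesian coordinates $(1+X,Y)=\rho(\cos\phi,\sin\phi)$. The limit becomes
\begin{equation}\label{eq:H0}
\cH_0=\tfrac12(p_X^2+p_Y^2)+\tfrac12(1+X)^2+\bigl((1+X)^2+Y^2\bigr)^{-1/2},
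\end{equation}
which contains no parameters. As in Hill's problem, a tidal force balances the interaction. The potential in \eqref{eq:H0} is $\frac32+\frac32X^2-\frac12Y^2+U_3+U_4+\cdots$, with
\[
U_3=-X^3+\tfrac32XY^2,\qquad U_4=X^4-3X^2Y^2+\tfrac38Y^4 .
\]
So the origin is a non-degenerate equilibrium, with $\nu_1^2=3$ and $\nu_2^2=-1$. In particular it satisfies \eqref{eq:nonres}.

This equilibrium continues holomorphically to small $\varepsilon$. It gives points of $\cE$ with $j^2\ne0$, $q=\varepsilon^2(1+O(\varepsilon))$ and $w_1\sim w_2\sim j/M$. Hence $y\sim-x\sim J\varepsilon^{-5}/M$ and $xy\sim-\kappa q^{-5}$. Each small $q$ comes from two values of $\varepsilon$, whose ratio tends to $-1$, so the two points over $q$ are distinct. If $\kappa>0$ and $q>0$, then $J$ and both values of $\varepsilon$ are real, and so are the points.

It remains to show that $D\neq0$ for \eqref{eq:H0}; by continuity the same then holds for small $\varepsilon$. Put $A_i=I_i/\nu_i$, $X=\sqrt{2A_1}\cos\varphi_1$ and $Y=\sqrt{2A_2}\cos\varphi_2$, and let $\langle\cdot\rangle$ denote the average over the angles. By the usual second order averaging formula, $\chi$ is the sum of $\langle U_4\rangle$ and of one term
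\[
-\frac{\langle f^2\rangle}{2\bigl(\nu_i^2-(n_1\nu_1+n_2\nu_2)^2\bigr)}
\]
for each harmonic $f=\mathrm{const}\cdot\cos(n_1\varphi_1+n_2\varphi_2)$ of the $i$th component of $\nabla U_3$. Here
\begin{align*}
\partial_XU_3&=\bigl(\tfrac32A_2-3A_1\bigr)-3A_1\cos2\varphi_1+\tfrac32A_2\cos2\varphi_2,\\
\partial_YU_3&=3\sqrt{A_1A_2}\,\bigl(\cos(\varphi_1+\varphi_2)+\cos(\varphi_1-\varphi_2)\bigr).
\end{align*}
Therefore
\begin{align*}
\chi&=\bigl(\tfrac32A_1^2-3A_1A_2+\tfrac9{16}A_2^2\bigr)-\tfrac16\bigl(\tfrac32A_2-3A_1\bigr)^2+\tfrac14A_1^2-\tfrac9{112}A_2^2+\tfrac9{14}A_1A_2\\
&=\tfrac14A_1^2-\tfrac67A_1A_2+\tfrac3{28}A_2^2 .
\end{align*}
At $(I_1,I_2)=(\nu_2,-\nu_1)$ we have $A_1^2=-\frac13$, $A_1A_2=-1$ and $A_2^2=-3$. Hence $D=\frac{19}{42}\neq0$.
\end{proof}

\end{document}
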